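\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}

\title{Lower bound on the widths of $s\bar{s}s\bar{s}$ states\\ and the $f_0(2100)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The fall apart decays of the $S$-wave $s\bar{s}s\bar{s}$ states are solved to all orders in an oscillator quark model restricted to pairs of ground state mesons. In this model it is proved that, for any mass matrix of the four quark states, every $0^{++}$ pole between the $\phi\phi$ threshold and 2.45 GeV has $M\Gamma>\sigma/2$, where $\sigma=1.2\ \textrm{GeV}^2$ is the spacing of the $s\bar{s}$ trajectory. The widths exceed 240 MeV, while the latest quark exchange calculation gives about 20 MeV. For the $C^{ss}(36)$ at 2100 MeV the absolute partial widths are obtained. Their sum is about 0.5 GeV and $\eta\eta:\eta\eta':\eta'\eta'=1:6.6:8.4$, in conflict with the data on the $f_0(2100)$. The $2^{++}$ amplitude has a $\phi\phi$ pole at 2.33 GeV with a width of 0.39 GeV.
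\end{abstract}
\newpage

The scalar meson $f_0(2100)$ is clearly seen in the $\eta\eta$ channel. Its parameters in $\bar{p}p$ annihilation are [1]
\[M=2105\pm10\ \textrm{MeV},\qquad \Gamma=200\pm25\ \textrm{MeV}.\]
In $J/\psi\rightarrow\gamma\eta\eta$ the BES III Collaboration finds [2]
\[M=2081\pm13^{+24}_{-36}\ \textrm{MeV},\qquad \Gamma=273^{+27\,+70}_{-24\,-23}\ \textrm{MeV},\]
\[B(J/\psi\rightarrow\gamma f_0(2100)\rightarrow\gamma\eta\eta)=(1.13^{+0.09\,+0.64}_{-0.10\,-0.28})\times10^{-4}.\]
A coupled channel fit gives $M=2075\pm20$ MeV and $\Gamma=260\pm25$ MeV [3].

The $\eta\eta'$ channel has since been measured with $10^{10}$ $J/\psi$ events [4]. The fit contains no $f_0(2100)$. The nearest scalar has $M=2010$ MeV, $\Gamma=203$ MeV, and
\[B(J/\psi\rightarrow\gamma f_0\rightarrow\gamma\eta\eta')=(2.28\pm0.12^{+0.29}_{-0.20})\times10^{-5}.\]

Li [5] has proposed that the $f_0(2100)$ is the $s\bar{s}s\bar{s}$ state $C^{ss}(36)$ of Jaffe [6]. With an octet $\eta$ and a singlet $\eta'$ he obtains
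\[\Gamma(\eta\eta):\Gamma(\eta\eta'):\Gamma(\eta'\eta')=1:0.78:0.12.\]
His pseudoscalar and $\phi\phi$ amplitudes contain two unknown constants, so the total width is not predicted. Later studies of these states disagree with one another.
\begin{enumerate}
\item QCD sum rules give a scalar at 2.11 GeV, which is again assigned to the $f_0(2100)$ [7].
\item Liu, Zhong, and Zhao [8] compute absolute widths from the matrix element of the forces between the two final mesons (the quark exchange formula). For the states $0^{++}(2218)$, $0^{++}(2440)$, $1^{+-}(2323)$, and $2^{++}(2378)$ they obtain about 19, 18, 8, and 1 MeV. The first has $\eta\eta:\eta\eta':\eta'\eta':\phi\phi=1:3.4:2.7:4.3$. The $\phi\phi$ decay of the last is found to be forbidden.
\item A numerical four body calculation with complex scaling finds no resonance below 2.7 GeV [9]. A chiral quark model, which includes meson exchange, does give a $1^+$ state near 2.3 GeV [10].
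\end{enumerate}
Jaffe expected states that can fall apart to be broad [6], and Jaffe and Low pointed out that they need not appear as resonances at all [11].

In this paper that expectation is turned into a bound on the poles of the coupled channel amplitude, in a model which can be solved exactly. The same solution fixes the two constants of Ref. [5]. The method is the resonating group method. The separable form of the exchange kernel for oscillator forces is known [12], and so is the effect of the Pauli principle on the kinetic kernel [13]. The bound, the absolute widths, and the tensor pole are the new results. The amplitude and the partial widths are derived first, then the bound.

We use the oscillator model for the squared mass [14], with color forces added. The operators for a meson and for four quarks are
\begin{align}
m^2&=4\vec{q}^{\;2}+v(r)+C H_{CM}+m_0^2,\qquad v(r)=\sigma^2r^2/16,\nonumber\\
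{\cal M}^2&=4\sum_i\vec{p}_i^{\;2}-{3\over8}\sum_{i<j}\lambda_i\cdot\lambda_j\,v(r_{ij})+2C H_{CM}+4m_0^2,
\label{model}
\end{align}
where $H_{CM}=-\sum_{i<j}\lambda_i\cdot\lambda_j\,\vec{\sigma}_i\cdot\vec{\sigma}_j$. The meson levels are spaced by $\sigma$, so that
\[\sigma={1\over2}(m^2_{\phi_3(1850)}-m^2_\phi)=1.2\ \textrm{GeV}^2.\]
The size parameter is $\beta=\sqrt{\sigma/8}=387$ MeV. The value used for the $\phi$ in Ref. [8] is 388 MeV. For two separated mesons with relative momentum $k$, Eq. (\ref{model}) gives
\begin{equation}
{\cal M}^2=s_a+K,\qquad K=4k^2,\qquad s_a=2(m_1^2+m_2^2).
\label{free}
\end{equation}
This is the exact kinematics for equal masses. For $\eta\eta'$ at 2.1 GeV it gives $k$ within about 2\%.

Let 1, 2 be the quarks and 3, 4 the antiquarks, and define
\[2\vec{x}=\vec{r}_1+\vec{r}_2-\vec{r}_3-\vec{r}_4,\quad
2\vec{y}=\vec{r}_1-\vec{r}_2-\vec{r}_3+\vec{r}_4,\quad
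2\vec{z}=\vec{r}_1-\vec{r}_2+\vec{r}_3-\vec{r}_4.\]
The operator ${\cal M}^2$ is restricted to the states
\begin{equation}
\Psi={1-P_{12}\over\sqrt{2}}\sum_a\chi_a\,g(x)g(y)\psi_a(z),\qquad g(x)\propto e^{-\sigma x^2/8}.
\label{space}
\end{equation}
Here $g$ is normalized, the $S$-wave functions $\psi_a$ are arbitrary, and $\chi_a$ is the color-spin state of two singlets (13)(24). For $J=0$ the channels are $a=P$ ($\eta_s\eta_s$, where $\eta_s=s\bar{s}$) and $a=V$ ($\phi\phi$). The sum is symmetric under exchange of the mesons, so $\Psi$ is antisymmetric in the antiquarks too.

The exchange $P_{12}$ leaves $\vec{x}$ fixed and interchanges $\vec{y}$ and $-\vec{z}$. Its spatial kernel is therefore the projector $\Pi=|g\rangle\langle g|$. Its color element is $1/3$. Its spin elements for $J=0$ are $1/2$, $-\sqrt{3}/2$, and $-1/2$ for $PP$, $PV$, and $VV$. The norm kernel is
\begin{equation}
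{\cal N}=1+(N-1)\Pi,\qquad
N={1\over6}\begin{pmatrix}5&\sqrt{3}\\ \sqrt{3}&7\end{pmatrix}.
\label{norm}
\end{equation}
The eigenvalues of $N$ are $2/3$ and $4/3$. For $1^{+-}$ ($\eta_s\phi$) and $2^{++}$ ($\phi\phi$) the spin element is 1 and $N=2/3$.

Since $N$ is invertible, the choice $\psi_a\propto g$ gives all the compact states of the lowest shell, with their color octet components. For $J=0$ these are the $\bar{3}3$ state with spin one pairs and the $6\bar{6}$ state with spin zero pairs. Their overlaps with $(\chi_P,\chi_V)$ are $(1/2,-1/\sqrt{12})$ and $(1/\sqrt{6},1/\sqrt{2})$. All six pairs have the same spatial distribution, so the mass matrix is
\begin{equation}
h=4m_\phi^2+{3\over2}\sigma+2C\Big(H_{CM}-{32\over3}\Big),\qquad
H_{CM}=\begin{pmatrix}-16/3&-8\sqrt{6}\\-8\sqrt{6}&8\end{pmatrix}.
\label{mass}
\end{equation}
The constant is fixed by $64C/3=m_\phi^2-m^2_{\eta_s}$, with $m^2_{\eta_s}=2m_K^2-m_\pi^2=0.47\ \textrm{GeV}^2$. The eigenstates are shown in Table 1. The model puts the $C^{ss}(36)$ at the mass of the $f_0(2100)$, and is thus a suitable test of Ref. [5]. The value $c_V=0.269$ used there comes from the original table of Ref. [6], which was corrected in Ref. [15].
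\begin{table}[h]
\begin{center}
\caption{Masses and recoupling coefficients}
\begin{tabular}{|c|c|c|c|}\hline
 & mass (GeV) & $c_P$ & $c_V$\\ \hline
$C^{ss}(36)$ & 2.09 & 0.644 & 0.177\\ \hline
$C^{ss}(36^*)$ & 2.56 & 0.041 & 0.743\\ \hline
\end{tabular}
\end{center}
\end{table}

Now we construct the kernel of ${\cal M}^2$. Its direct part is Eq. (\ref{free}), because the color forces between two singlets have zero matrix element. In the exchange part $\lambda_i\cdot\lambda_j$ gives $-16/9$ for the four quark-antiquark pairs and $+16/9$ for the pairs 12 and 34. The potential therefore enters through
\[r_{13}^2+r_{24}^2+r_{14}^2+r_{23}^2-r_{12}^2-r_{34}^2=4x^2,\]
and its kernel is proportional to $\Pi$. The same holds for $H_{CM}$ and for the kinetic term in $x$. The kinetic terms in $y$ and $z$ give $\Pi K$ and $K\Pi$. With $S={\rm diag}(s_a)$ the kernel is
\[{\cal H}=S+K+(N-1)(\Pi K+K\Pi)+B\Pi,\]
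where $B$ is a constant Hermitian matrix. It follows that
\begin{align}
{\cal H}-s{\cal N}&={\cal N}\,[S+K+\Lambda(s)\Pi-s]\,{\cal N},\label{factor}\\
\Lambda(s)&=N^{-1/2}(h-s)N^{-1/2}+s-S-{3\over2}\sigma.\label{lambda}
\end{align}
To check Eq. (\ref{factor}), take its three blocks. Between functions orthogonal to $g$ both sides are $S+K-s$. Between $g$ and such a function both are $NK$. Between $g$ and $g$ both are $N^{1/2}(h-s)N^{1/2}$, since $\langle g|K|g\rangle=3\sigma/2$. The functions ${\cal N}\psi$ and $\psi$ agree at large $z$. The scattering is therefore exactly that of the separable potential $\Lambda(s)\Pi$.

From here on $h$ is an arbitrary Hermitian matrix unless stated otherwise. This covers any masses and any color-spin mixing of the compact states.

As in Refs. [5,8], the light quarks enter only through the mixing of the final mesons,
\[\eta_s\eta_s=u_1\,\eta\eta+u_2\,\eta\eta'+u_3\,\eta'\eta',\qquad
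u=(\sin^2\varphi,\,-\sqrt{2}\sin\varphi\cos\varphi,\,\cos^2\varphi).\]
The mesons propagate with their physical masses and $\Lambda$ acts on the $\eta_s\eta_s$ and $\phi\phi$ components. On the other two components $\Lambda=0$ and $N=1$. For $\eta\eta,\ \eta\eta',\ \eta'\eta',\ \phi\phi$,
\[s_1=1.201,\quad s_2=2.435,\quad s_3=3.669,\quad s_4=s_V=4.157\ \textrm{GeV}^2,\]
and $s_P=\sum u_i^2s_i$ is used in Eq. (\ref{lambda}). The $1^{+-}$ channels $\eta\phi$ and $\eta'\phi$ are treated in the same way.

Put $\epsilon_i=\kappa_i^2=(s-s_i)/\sigma$. The loop function of channel $i$ is
\begin{align}
F_i&=\langle g|(s-s_i-K)^{-1}|g\rangle={4\over\sqrt{\pi}\sigma}\int_0^\infty{t^2e^{-t^2}dt\over\kappa_i^2-t^2+i0}=-{2\over\sigma}\Phi(\kappa_i),\nonumber\\
\Phi(\kappa)&=1-2\kappa D(\kappa)+i\sqrt{\pi}\,\kappa e^{-\kappa^2},
\label{phi}
\end{align}
where $D$ is Dawson's integral [16]. The function $\Phi$ is entire. With $F={\rm diag}(F_i)$ the amplitude to all orders is
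\begin{equation}
T(s)=\Lambda(1-F\Lambda)^{-1}\,\Pi.
\label{T}
\end{equation}
Let $U=-1/\Phi$, so that $F^{-1}=\sigma U/2$. On the two strange components $\Phi_P=\sum u_i^2\Phi(\kappa_i)$ and $\Phi_V=\Phi(\kappa_4)$. The inverse propagator of the compact states is
\begin{align}
\Delta(s)&=N^{1/2}(F^{-1}-\Lambda)N^{1/2}=s-h-N^{1/2}\Sigma N^{1/2},\nonumber\\
\Sigma_a&=s-s_a-{3\over2}\sigma-{1\over2}\sigma U_a,\qquad a=P,V.
\label{delta}
\end{align}
The elements of $N^{1/2}$ between the channels and the states of Table 1 are $\sqrt{2}c_a$.

The partial widths of the $C^{ss}(36)$ are the terms of ${\rm Im}\,\Delta_{11}$ at real $s$,
\begin{equation}
\sqrt{s}\,\Gamma_i=\sigma|c_P|^2u_i^2\,{\sqrt{\pi}\,\kappa_ie^{-\kappa_i^2}\over|\Phi_P|^2}\quad(i=1,2,3),\qquad
\sqrt{s}\,\Gamma_4=\sigma|c_V|^2\,{\sqrt{\pi}\,\kappa_4e^{-\kappa_4^2}\over|\Phi_V|^2}.
\label{widths}
\end{equation}
No unknown constant is left. If the $C^{ss}(36^*)$ is kept and eliminated exactly, $c_a$ is replaced by $c_a(36)-c_a(36^*)\Delta_{21}/\Delta_{22}$.

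We take $\sqrt{s}=2.1$ GeV and the lattice value $\varphi=39.3^\circ$ [17]. The four values of $\Phi(\kappa_i)$ are
\[-0.276+0.200i,\quad -0.251+0.439i,\quad 0.168+0.751i,\quad 0.633+0.659i.\]
They give $|\Phi_P|^2=0.2734$ and $-\Delta_{21}/\Delta_{22}=0.162+0.287i$. The resulting widths are listed in Table 2. Only the $\phi\phi$ mode is sensitive to the upper state.
\begin{table}[h]
\begin{center}
\caption{Running widths (MeV) of the $C^{ss}(36)$ at $\sqrt{s}=2.1$ GeV}
\begin{tabular}{|l|c|c|c|c|c|}\hline
 & $\eta\eta$ & $\eta\eta'$ & $\eta'\eta'$ & $\phi\phi$ & total\\ \hline
$C^{ss}(36)$ alone & 28 & 183 & 234 & 14 & 458\\ \hline
with $C^{ss}(36^*)$ at 2.56 GeV & 28 & 187 & 239 & 60 & 514\\ \hline
\end{tabular}
\end{center}
\end{table}

The three pseudoscalar modes all come from the one component $\eta_s\eta_s$. Their ratios are therefore independent of $h$ and of the way the compact states are produced. In particular,
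\begin{equation}
{\Gamma(\eta\eta')\over\Gamma(\eta\eta)}=2\cot^2\varphi\;{\kappa_2\over\kappa_1}\;e^{2(m^2_{\eta'}-m^2_\eta)/\sigma}.
\label{ratio}
\end{equation}
At 2.1 GeV the ratio is 6.6. Even without the exponential it exceeds 1.49 for all $\varphi\le45^\circ$ and $\sqrt{s}\ge2$ GeV. The ordering of the two modes agrees with Ref. [8]. If the whole $\eta\eta'$ resonance of Ref. [4] is assigned to the $f_0(2100)$, the measured ratio is about 0.2.

A running width need not equal the width of a pole, and another choice of $h$ might make the decay amplitudes cancel. Both questions are settled by the following bound. Write a pole of Eq. (\ref{T}) as
\[s=(M-i\Gamma/2)^2,\qquad \gamma=M\Gamma/\sigma>0,\]
on the sheet reached from the physical region above the $\phi\phi$ threshold.

{\it For every Hermitian $h$ and every $\varphi$, each $0^{++}$ pole with $4m_\phi^2\le{\rm Re}\,s\le6.0\ {\rm GeV}^2$ satisfies
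\begin{equation}
M\Gamma>\sigma/2=0.6\ {\rm GeV}^2.
\label{bound1}
\end{equation}
The same holds for $1^{+-}$ and $2^{++}$ poles with $4.46\le{\rm Re}\,s\le6.0\ {\rm GeV}^2$. If the $C^{ss}(36)$ is the only compact state kept, as in Ref.\ [5], then for any value of its mass each pole with $4m_\phi^2\le{\rm Re}\,s\le4.8\ {\rm GeV}^2$ satisfies}
\begin{equation}
M\Gamma>5\sigma/6=1.0\ {\rm GeV}^2.
\label{bound2}
\end{equation}

The proof reduces the coupled channel problem to inequalities for one function. Write $\epsilon=\xi-i\gamma$, $\kappa=\kappa_R-i\kappa_I$ with $\kappa_R>0$, and $A={\rm Im}\,U$. We first show that $U$ is finite and satisfies
\begin{equation}
\begin{array}{llll}
{\rm(a)}& A>\gamma & {\rm for}\ \ 1/4\le\xi\le4, & 0<\gamma\le1/2,\\
{\rm(b)}& A>0.7\gamma & {\rm for}\ \ 0\le\xi\le1/4, & 0<\gamma\le1/2,\\
{\rm(c)}& A>1.25\gamma & {\rm for}\ \ 0.4\le\xi\le3, & 0<\gamma\le1/2,\\
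{\rm(d)}& A>0.29\gamma & {\rm for}\ \ 0\le\xi\le3, & 0<\gamma\le5/6.
\end{array}
\label{lemma}
\end{equation}
Eq. (\ref{phi}) gives $\Phi'=(\Phi-1)/\kappa-2\kappa\Phi$. Define $Z=X+iY$ and $R$ by
\[Z=U-\epsilon+{1\over2}=\kappa R-{1\over2}.\]
Then $Y=A+\gamma$, and the equation for $\Phi$ takes the two equivalent forms
\begin{align}
{dR\over d\kappa}&=\kappa^2-3-R^2, & R(0)&=i\sqrt{\pi},\label{R}\\
2\epsilon{dZ\over d\epsilon}&=-Q(\epsilon)-Z^2, & Q(\epsilon)&=2-(\epsilon-3/2)^2.\label{Z}
\end{align}
The inequalities are obtained in three steps.
\begin{enumerate}
\item The region $0\le\xi\le1$, $\gamma\le5/6$. Let $\delta=\pi-3$ and
\[R_0=i\sqrt{\pi}(1-\delta\kappa^2)+\delta\kappa.\]
The remainder $E=R-R_0$ satisfies $E(0)=0$ and
\[E'=(1-2\pi\delta-\delta^2)\kappa^2+2i\sqrt{\pi}\delta^2\kappa^3+\pi\delta^2\kappa^4-2R_0E-E^2.\]
Consider a ray $\kappa=te^{-i\theta}$ with $0\le\theta\le\pi/4$ and $t\le1.2$. Since $\sin3\theta\le3\sin\theta$ and $3\delta t^2<1$,
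\[{\rm Re}(e^{-i\theta}R_0)=\sqrt{\pi}(\sin\theta-\delta t^2\sin3\theta)+\delta t\cos2\theta\ge0.\]
Thus the term $-2R_0E$ cannot increase $|E|$, and
\[d|E|/dt\le0.0904\,t^2+0.0711\,t^3+0.063\,t^4+|E|^2.\]
As long as $|E|\le0.072\,t^3$, integration gives the stronger bound $|E|\le0.0712\,t^3$. By continuity $R$ has no pole on the ray, and
\begin{equation}
|R-R_0|\le0.072\,|\kappa|^3.
\label{error}
\end{equation}
Our region has $|\epsilon|\le1.302$, so there $Y\ge L$, where
\[L(\xi,\gamma)=\sqrt{\pi}\,\kappa_R\,[1-\delta(2\xi-|\epsilon|)]-\delta\gamma-0.072|\epsilon|^2.\]
The derivatives of $L$ are
\begin{align*}
\partial_\xi L&={\sqrt{\pi}\over2}\kappa_R\Big({1\over|\epsilon|}-3\delta\Big)-0.144\,\xi,\\
\partial_\gamma L&={\sqrt{\pi}\over2}\kappa_I\Big({1\over|\epsilon|}+3\delta\Big)-\delta-0.144\,\gamma.
\end{align*}
The first is at least $0.30\kappa_R-0.144\xi$, which is positive because $\kappa_R\ge\xi$. The second is less than 1 for $\xi\ge1/4$, because $\kappa_I/|\epsilon|\le(8\xi)^{-1/2}$ and $\kappa_I\le0.65$. Also
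\[L(0,\gamma)/\gamma=\sqrt{\pi/2}\,(\gamma^{-1/2}+\delta\gamma^{1/2})-\delta-0.072\gamma\]
decreases with $\gamma$. Each inequality therefore needs to be checked only at its smallest $\xi$ and largest $\gamma$. The values are
\begin{align*}
L(1/4,1/2)&=1.043>1, & L(0,1/2)&=0.860>0.85,\\
L(0.4,1/2)&=1.149>1.125, & L(0,5/6)&=1.111>1.075.
\end{align*}
This proves (a)--(d) for $\xi\le1$.

\item The real segment $1\le\xi\le4$. Here
\[1/Y=I+D'(\kappa)^2/I,\qquad I=\sqrt{\pi\xi}\,e^{-\xi}.\]
The function $I$ decreases and equals 0.652, 0.551, 0.153 at $\xi=1$, 1.3, 3. The derivative $D'$ is negative, with a single minimum $-0.2847$ at $\kappa=1.502$ [16], and $D'(\sqrt{1.3})=-0.184$. Hence $|D'|<0.185$ on $[1,1.3]$ and $|D'|<0.285$ on $[1.3,3]$. For fixed $d$ the function $I+d^2/I$ is convex in $I$, and its values at the end points give $1/Y<0.71$ on $[1,3]$.

On the real axis Eq. (\ref{Z}) reads
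\[\xi Y'=-XY,\qquad 2\xi X'=Y^2-X^2-Q.\]
On $[3,4]$ we have $Q<0$, so at a stationary point $Y''=-Y(Y^2-Q)/2\xi^2<0$. The minimum of $Y$ is then at an end point, and $D(2)=0.30134$ gives $Y(4)=1.3996$. Therefore $Y>1.39$ on the whole segment.

\item The region $1\le\xi\le4$, $\gamma>0$. At fixed $\xi$, Eq. (\ref{Z}) gives
\begin{equation}
{\partial Y\over\partial\gamma}={\xi(X^2-Y^2)-2\gamma XY\over2|\epsilon|^2}+{1\over2}\Big(3-\xi-{\xi\over4|\epsilon|^2}\Big)\ \ge\ {Q(\xi)-Y^2\over2\xi}.
\label{vertical}
\end{equation}
The last step minimizes over $X$ and uses $|\epsilon|\ge\xi$. Suppose that
\[1.39^2-Q(\xi)<2\xi\nu.\]
Then for $\gamma\le5/6$ the function $Y$ cannot reach the line $1.39-\nu\gamma$ from above, since at the first contact its slope would exceed $-\nu$. Nor can $Z$ meet a pole first. Near a pole $Z\simeq2\epsilon_0/(\epsilon-\epsilon_0)$, so $Y$ would tend to $-\infty$.

The condition on $\nu$ is convex in $\xi$. Its end points show that it holds with $\nu=0.37$ on $[1,3]$ and with $\nu=0.775$ on $[1,4]$. The bound $Y>1.39-0.775\gamma$ gives (a), and $Y>1.39-0.37\gamma$ gives (c) and (d).
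\end{enumerate}
This establishes Eq. (\ref{lemma}).

Now suppose that Eq. (\ref{T}) has a pole with $\gamma\le1/2$ in the stated range. Every channel has $0\le\xi_i\le4$, so $F$ is invertible and $(F^{-1}-\Lambda)w=0$ for some $w\ne0$. By Eq. (\ref{lambda}), $\Lambda$ is a constant Hermitian matrix plus $s(1-N^{-1})$. Multiplying by $w^\dagger$ and taking the imaginary part removes $h$:
\begin{equation}
\sum_iA_i|w_i|^2=2\gamma\;w^\dagger(N^{-1}-1)w.
\label{flux}
\end{equation}
Since $N\ge2/3$, the right side is at most $\gamma\,w^\dagger w$. If all $\xi_i\ge1/4$, this contradicts (a). That covers the $1^{+-}$ and $2^{++}$ poles, and the $0^{++}$ poles with $\xi_4\ge1/4$.

In the remaining case $0\le\xi_4<1/4$, and the three pseudoscalar channels have $0.4<\xi_i<2.72$. By (b) and (c), Eq. (\ref{flux}) is impossible if the matrix
\[{\rm diag}(1.25,\,1.25,\,1.25,\,0.7)-2(N^{-1}-1)\]
is positive. It equals 1.25 on the two components where $N=1$. On $(\eta_s\eta_s,\phi\phi)$ it is
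\[\begin{pmatrix}0.625&3\sqrt{3}/8\\ 3\sqrt{3}/8&0.825\end{pmatrix},\]
whose trace is positive and whose determinant is $3/32$. This proves Eq. (\ref{bound1}).

If only the $C^{ss}(36)$ is kept, the poles are the zeros of $\Delta_{11}$. For $\gamma\le5/6$ and ${\rm Re}\,s\le4.8\ \textrm{GeV}^2$, inequality (d) holds in all four channels. It says that $\Phi(\kappa_i)$ lies in the disc ${\rm Im}\,\Phi>0.29\gamma|\Phi|^2$. The average $\Phi_P$ lies in the same disc. With $2c_P^2+2c_V^2=0.8926$,
\[{\rm Im}\,\Delta_{11}/\sigma=c_P^2A_P+c_V^2A_V-(1-2c_P^2-2c_V^2)\gamma>(0.129-0.108)\gamma>0.\]
This proves Eq. (\ref{bound2}).

Annihilation into $K\bar{K}$, $\pi\pi$, or $4\pi$ can be represented by $h\rightarrow h-iG$ with a constant matrix $G\ge0$. This adds a nonnegative term to the left side of Eq. (\ref{flux}) and to ${\rm Im}\,\Delta_{11}$, so both bounds remain true.

Eq. (\ref{bound1}) gives $\Gamma>240$ MeV throughout its range, which contains the masses of all four states of Ref. [8]. At 2.1 GeV the two bounds are 285 and 476 MeV. The measurements [1,2,3] of the $f_0(2100)$ give
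\[M\Gamma=0.42,\quad 0.57,\quad 0.54\ \textrm{GeV}^2.\]
They are far below the bound (\ref{bound2}). They are also below the bound (\ref{bound1}), but for the last two the difference is within the errors. For a general $h$ the stronger evidence against the assignment is Eq. (\ref{ratio}).

The tensor state shows why the quark exchange formula misses these widths. All six pairs in this state have the same spin and the same spatial distribution. The forces between the two mesons then cancel by color, and the formula gives zero for the $\phi\phi$ mode, here as in Ref. [8]. However, the compact state is not orthogonal to the two meson states, and the kinetic term $K$ carries it into the continuum. The same color cancellation holds for any central spin independent $v(r)$, so this coupling is not special to the oscillator force.

For $2^{++}$ we have $H_{CM}=32/3$ and $h=4m_\phi^2+3\sigma/2$. Eq. (\ref{lambda}) becomes $\Lambda=\sigma(3/2-\epsilon)/2$. The mass of the compact state, 2.44 GeV, is thus a zero of the amplitude. The poles are given by
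\[\kappa R+2\kappa^2-5/2=0.\]
Let $f$ be the cubic polynomial obtained by putting $R_0$ for $R$. At $\kappa_0=1.068-0.371i$ it has $|f|<0.001$, $|f'|>4.0$, and $|f''|<4.1$. On the circle $|\kappa-\kappa_0|=0.04$ this gives $|f|>0.15$, while Eq. (\ref{error}) gives $|\kappa(R-R_0)|<0.14$. By Rouch\'e's theorem there is exactly one pole inside the circle. The next terms of the series of Eq. (\ref{R}),
\[R-R_0=0.0301\kappa^3-0.0089i\kappa^4+0.0046\kappa^5+\dots,\]
place it at $\kappa=1.068-0.357i$, or
\begin{equation}
M=2.33\ \textrm{GeV},\qquad\Gamma=0.39\ \textrm{GeV}.
\label{tensor}
\end{equation}
This pole has $M\Gamma=0.76\sigma$, so the common constant in Eq. (\ref{bound1}) can be improved by at most a factor of about 1.5. Seen from the threshold it lies $37^\circ$ below the real axis, beyond the $30^\circ$ uncovered by the rotations shown in Ref. [9]. It is close to the broad $\phi\phi$ resonance $f_2(2340)$, whose mass is $2346^{+21}_{-10}$ MeV [18]. An assignment would require the $D$-wave channels, which are not included here.

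The bounds are exact statements about the model defined above. They have not been proved for QCD or for the Hamiltonian of Ref. [8]. A Coulomb term, a short range hyperfine force, or meson exchange adds terms to ${\cal H}$ which are not proportional to $\Pi$. Excited mesons, mixing with an $s\bar{s}$ or glueball pole, and states below the $\phi\phi$ threshold are not covered either.

In summary, the fall apart amplitudes of the lowest $s\bar{s}s\bar{s}$ states have been obtained in closed form. In this model no choice of masses or of color-spin mixing produces a scalar pole narrower than 240 MeV between the $\phi\phi$ threshold and 2.45 GeV. The $C^{ss}(36)$ has the mass of the $f_0(2100)$, but its running width is about 0.5 GeV and only 6\% of it is $\eta\eta$. The measured width and the small $\eta\eta'$ rate both contradict this assignment. The tensor state, whose $\phi\phi$ width vanishes in the quark exchange formula, gives a broad $\phi\phi$ pole at 2.33 GeV.

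\end{document}
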